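\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\veps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{A service system with arbitrary customer sizes:\\
Asymptotic optimality of greedy randomized packing\\ and of Random Fit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Customers arrive at an infinite pool of identical servers, share servers subject to a monotone packing constraint, and leave after a service time. They cannot be moved, and the goal is to keep few servers occupied. The GRAND($Z^p$) algorithm of Stolyar and Zhong sends each arrival to a uniformly random server among the occupied ones that fit it and $Z^p$ empty ones, where $Z$ is the number of customers. They proved that its steady-state optimality gap is $o(r)$, where $r$ is the mean of $Z$. Their result needs finitely many customer types, exponential service times, and an exponent $p$ that tends to $1$ as the server capacity grows.

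We prove that for every $p\in(9/10,1)$ the gap is $o(r)$ for an arbitrary distribution of customer types on an arbitrary standard Borel space, any monotone packing constraint, and any service times with finite mean. Thus one fixed algorithm, which is told only where a customer fits, asymptotically matches optimal repacking on every instance. This includes vector packing with continuous sizes in any dimension.

We also treat Random Fit, which uses an empty server only when it must. In one dimension, with exponential service, it wastes $o(r)$ space for sizes uniform on $(0,u]$, for every $u\le 1$. More generally, this holds for densities on $(0,u]$ whose maximum is at most $\lfloor 1/u\rfloor^2$ times their minimum. For these densities every GRAND algorithm wastes at least a constant times $r/\log r$. The two optimality proofs compare the stationary system with its time reversal.
\end{abstract}

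\section{Introduction}

A cloud data center assigns each arriving virtual machine to a physical host. The machine stays there until it terminates, and the operator would like to use as few hosts as possible. This is a bin packing problem in which items (customers) eventually leave their bins (servers).

Stolyar and Zhong \cite{SZ15,SZ21} discovered that departures can make a very simple rule optimal. Their {\em Greedy-Random} (GRAND) algorithm keeps a reserve of empty servers, called zero-servers. It places an arrival uniformly at random among these and the occupied servers that have room for it. The main theorem of \cite{SZ21} concerns a reserve of size $Z^p$, where $Z$ is the current number of customers. It states that the excess number of occupied servers is $o(r)$, where $r=\E Z$, under three assumptions:
\begin{itemize}
\item there are finitely many customer types;
\item service times are exponential;
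\item $p>1-1/(8\kappa)$, where $\kappa-1$ is the largest number of customers in one server.
\end{itemize}

GRAND itself never refers to types, and in applications there may be almost as many types as customers. For example, the first million jobs of the Google Borg trace contain about $950{,}000$ distinct (CPU, memory) pairs \cite{YKG26}. It is therefore natural to ask whether the optimality of GRAND is a feature of finite models or a general fact about random placement. A second question concerns the reserve. In the simulations of \cite{SZ15}, the best choice at realistic scales was to have none. That algorithm, GRAND($0$), is the classical {\em Random Fit}, and the theorems of \cite{SZ15,SZ21} do not apply to it.

Our {\bf first main result} answers the first question. For any $p\in(9/10,1)$, GRAND($Z^p$) is asymptotically optimal for every type distribution, every monotone packing constraint, and all service times with finite mean. The number of customers per server may be unbounded, and service times may depend on sizes.

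Our {\bf second main result} is that Random Fit is asymptotically optimal in one dimension for a class of continuous size distributions. The class contains all the uniform distributions on $(0,u]$, which are the standard test cases in the average-case analysis of bin packing.

Let us explain why a new approach is needed. The analysis in \cite{SZ21} uses an entropy-like function of the numbers of servers in each configuration, and it requires all these numbers to be polynomially large. With continuous sizes, no two servers have the same configuration. Rounding the sizes does not help, because the algorithm acts on the true sizes.

We use the entropy of the {\em distribution} of the packing instead. In steady state, the entropy added by random placements equals the entropy removed by departures. We deduce that the system left by a typical departure looks like the system found by a typical arrival. For GRAND($Z^p$), the two laws are close in total variation, and this yields a product form and nearly optimal dual prices. For Random Fit we show only that they essentially have the same negligible events. A volume count shows that this suffices.

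\subsection{Brief Literature Review}

The model with finitely many types was studied in \cite{St13,SZ13}, under greedy algorithms that track the number of servers in every configuration. GRAND was introduced in \cite{SZ15}, with a reserve proportional to $Z$. The closest work to ours is \cite{SZ21}. GRAND has since been analyzed with several server types \cite{St17} and with ranked servers \cite{St24}, and a randomized Best Fit is treated in \cite{GZS14}. Hong, Xie and Wang \cite{HXW23} obtain a gap $O(\sqrt r)$ with a policy computed from the known parameters of the system. All these papers have finitely many types. The role of an entropy, and the connection between a product form and the dual of the packing problem, come from \cite{SZ15}.

Continuous sizes have been considered in models with queues, where the objective is throughput. Psychas and Ghaderi \cite{PG19} give algorithms that do not know the size distribution and achieve $1/2$ and $2/3$ of the maximum throughput. Yao, Kowalik and Grosof \cite{YKG26} achieve the maximum for Lipschitz densities, with a discretization chosen according to the load and the distribution. To our knowledge, no earlier result gives the asymptotic optimality of GRAND with continuous sizes, or of Random Fit with departures for a nontrivial class of sizes.

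Random Fit was introduced by Albers and Mitzenmacher \cite{AM00} for bin packing without departures. In that setting, an optimal packing of $n$ items uniform on $(0,u]$ wastes $O(\sqrt n)$ space on average (see \cite{CCG02}), but simple rules can fail. Best Fit has linear waste for $0.66\le u<2/3$, and this was conjectured for all $u<1$ \cite{KM02}.

Our tools have well-known origins. The relative entropy between a stationary process and its time reversal is the entropy production of statistical mechanics; see \cite{LS99}. Reversing time in the presence of residual service times is the classical route to insensitivity \cite{Kelly79}. Here the process is not reversible, and part of the work is to bound how far from reversible it is. The counting argument in Appendix~\ref{app-sampling} is in the spirit of sample compression \cite{LW86}.

\subsection{Organization}

Section~\ref{sec-model} defines the model and the algorithms, and Section~\ref{sec-main} states the results. Section~\ref{sec-prelim} introduces the arrival and departure laws. The two theorems are proved in Sections~\ref{sec-grand} and~\ref{sec-rf}, which are independent of each other. Section~\ref{sec-discuss} lists what remains open. Two auxiliary proofs are in the Appendix.

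\subsection{Basic Notation and Conventions}

For a measure $\mu$ we write $\mu(\phi)=\int\phi\,d\mu$. For a signed measure, $\|\mu\|\doteq\sup_{|\phi|\le1}\mu(\phi)$. The relative entropy of $P$ with respect to $R$ is $\KL(P\|R)\doteq P(\log dP/dR)$. We write $I\{\cdot\}$ for an indicator and $x^+\doteq\max(x,0)$. All limits are as $r\to\infty$, and $r$ is always assumed large. The letter $C$ denotes a positive constant that may change from line to line. It may depend on any fixed parameter, but not on $r$.

\section{System Model}
\label{sec-model}

\subsection{Infinite Server System with Packing Constraints}

Customer types are the points of a standard Borel space $\cS$. A {\em configuration} is a finite multiset of types.

\begin{definition}[Monotone packing]
A packing constraint is a family of configurations, called {\em feasible}. It contains the empty configuration and all singletons, and it is closed under removing elements. For each $j$, the feasible $j$-tuples form a measurable subset of $\cS^j$.
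\end{definition}

Examples are vector packing, geometric packing of boxes, and pairwise conflicts between customers. In {\em one-dimensional packing}, a type is a size in $(0,1]$, and a configuration is feasible if its sizes sum to at most $1$.

Customers arrive as a Poisson process of rate $r$, and their types are i.i.d.\ with law $\lambda$. A customer of type $s$ stays for a time $\ell(s)>0$, where $\ell$ is measurable and $\lambda(\ell)=1$. This covers random service times with any dependence on size, since the service time can be made a coordinate of the type. The algorithms never observe this coordinate. The normalization $\lambda(\ell)=1$ is a choice of time unit.

A customer in the system is described by a pair $c=(s,t)$, where $t\in(0,\ell(s)]$ is its residual service time. We write $s_c$ for its type. Let $S$ be the set of customers present. The {\em state} $\sigma$ is the partition of $S$ into occupied servers $k\in\sigma$. We set $Z\doteq|S|$ and $Q\doteq|\sigma|$. Type $s$ {\em fits} server $k$ if $k+s$ is feasible, and $T_s(\sigma)$ denotes the number of occupied servers that $s$ fits.

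\subsection{GRAND and Random Fit Algorithms}

\begin{definition}[GRAND \cite{SZ15}]
Let $X_0\ge0$ be a function of the state. An arrival of type $s$ joins each occupied server that it fits with probability $1/(T_s+X_0)$. With the remaining probability it takes an empty server. GRAND($Z^p$) is the case $X_0=\max(1,\lceil Z^p\rceil)$, and {\em Random Fit} is the case $X_0=0$.
\end{definition}

The maximum with $1$ only matters when the system is empty, and then it does not affect the placement.

\subsection{Asymptotic Regime}

We fix $\lambda$, $\ell$ and the constraint, and let $r\to\infty$. The customers form an $M/G/\infty$ system. We take its stationary version, which is empty at arbitrarily early times. Running the algorithm from the last such time defines the stationary process $\sigma(t)$, $t\in\R$. Its law at a fixed time is $\pi$, and quantities without a time argument refer to $\sigma(0)$. The set $S$ is a Poisson process with intensity $r\rho$, where
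\[
\rho(ds,dt)\doteq\lambda(ds)\,I\{0<t\le\ell(s)\}\,dt
\]
is a probability measure. In particular, $Z$ is Poisson with mean $r$.

Let $\OPT(S)$ be the smallest number of servers that can hold $S$. Let $\OPT_n$ be the same quantity for $n$ independent customers with law $\rho$. By subadditivity,
\[
L^*\doteq\lim_{n\to\infty}\frac{\E\,\OPT_n}{n}=\inf_n\frac{\E\,\OPT_n}{n}.
\]
Under any algorithm, even one that repacks all customers continually,
\begin{equation}\label{eq-lower}
\E Q\ge\E\,\OPT(S)\ge L^*r .
\end{equation}
With finitely many types, $L^*$ is the value of the linear program in \cite{SZ21}.

\section{Main Results}
\label{sec-main}

\begin{thm}\label{thm-grand}
Let $p\in(9/10,1)$. For every type law, every monotone packing constraint and all service times as in Section~\ref{sec-model}, the stationary system under GRAND($Z^p$) satisfies
\[
\E Q/r\to L^*\qquad\text{and}\qquad\E\,[Q-\OPT(S)]=o(r).
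\]
\end{thm}

The range of $p$ does not depend on the instance. It contains the range in \cite{SZ21}, because $1-1/(8\kappa)\ge15/16$.

In one-dimensional packing, the {\em gap} $g(k)$ of a server is $1$ minus the total size of its customers. The {\em waste} is $W\doteq\sum_{k\in\sigma}g(k)$. Note that $0\le Q-\OPT(S)\le W$.

\begin{thm}\label{thm-rf}
Consider one-dimensional packing, with exponential service times independent of the sizes. Let $0<u\le1$. Suppose that the sizes have a density $f$ on $(0,u]$ with
\begin{equation}\label{eq-density}
0<f_{\min}\le f\le f_{\max}\le\lfloor1/u\rfloor^2f_{\min}.
\end{equation}
Then under Random Fit, $\E W=o(r)$ in steady state.
\end{thm}

Condition \eqref{eq-density} holds for the uniform distribution on $(0,u]$ for every $u$. It lets the density vary by a factor of $4$ when $u\le1/2$, by a factor of $9$ when $u\le1/3$, and so on.

With continuous sizes, these estimates cannot be improved by a power of $r$.

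\begin{prop}\label{prop-lower}
Consider one-dimensional packing, with exponential service times independent of the sizes, and a size density bounded by $f_{\max}$. Under every GRAND algorithm,
\[
\E W\ge\frac{r}{32f_{\max}^2\,(2+\log(1+r))}.
\]
\end{prop}

For uniform sizes, the optimal waste is $O(\sqrt r)$. So in that case the optimality gaps in both theorems are at least of order $r/\log r$. The proof of Proposition~\ref{prop-lower} is in Appendix~\ref{app-lower}.

\section{Preliminaries}
\label{sec-prelim}

\paragraph{Arrival and departure laws.}
A {\em transition} is a triple $e=(\sigma,s,k)$, where $k$ is either a server of $\sigma$ that $s$ fits, or $k=\emptyset$. Let $\sigma^e$ be the state obtained by adding a new customer of type $s$ to $k$. If $k=\emptyset$, the customer is put alone in a new server.

We attach a transition to each arrival and each departure. For an arrival, it consists of the state just before, the type, and the chosen server. For a departure, it consists of the state just after, the type, and the set of customers left in the vacated server. Define probability measures on transitions by
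\[
\cA(\phi)\doteq\frac1r\,\E\sum_{\text{arrivals in }(0,1]}\phi(e),\qquad
\cD(\phi)\doteq\frac1r\,\E\sum_{\text{departures in }(0,1]}\phi(e).
\]
Since arrivals are Poisson, $\cA=\pi(d\sigma)\lambda(ds)\,\alpha(k|\sigma,s)$, where $\alpha$ is the placement probability of the algorithm. Since $Q$ is stationary and integrable,
\begin{equation}\label{eq-open-close}
\cA(k=\emptyset)=\cD(k=\emptyset).
\end{equation}

\paragraph{A reference law.}
Given a number $w\ge1$, let
\[
V_s(\sigma)\doteq w+T_s(\sigma),\qquad
q(k|\sigma,s)\doteq\begin{cases}1/V_s(\sigma),&k\ne\emptyset,\\ w/V_s(\sigma),&k=\emptyset,\end{cases}
\]
and $\cR\doteq\pi(d\sigma)\lambda(ds)\,q(k|\sigma,s)$. Two states are {\em adjacent} if they differ by one customer. One customer affects only one server, so for adjacent states and every $s$,
\begin{equation}\label{eq-adj}
|V_s(\sigma')-V_s(\sigma)|\le1,\qquad|\log V_s(\sigma')-\log V_s(\sigma)|\le1/w.
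\end{equation}

Let $h(\sigma)$ be the conditional probability, under $\pi$, of the partition $\sigma$ given its set of customers $S$. A set of $Z$ elements has at most $Z^Z$ partitions, so
\begin{equation}\label{eq-finite-entropy}
\E[-\log h(\sigma)\mid S]\le Z\log Z .
\end{equation}

\paragraph{Two standard facts.}
For probability measures $P,R$ and a $P$-integrable function $F$, the Gibbs variational inequality states that
\begin{equation}\label{eq-dv}
P(F)\le\KL(P\|R)+\log R(e^F).
\end{equation}
Taking $F$ to be a large multiple of an indicator gives the following consequence:
\begin{equation}\label{eq-contig}
\text{if }\KL(P_r\|R_r)\text{ is bounded and }R_r(E_r)\to0,\text{ then }P_r(E_r)\to0.
\end{equation}
We also use the Mecke formula \cite[Chapter 4]{LP17}. For a Poisson process $\Pi$ with intensity $\mu$ and a measurable $F\ge0$,
\[
\E\sum_{c_1,\dots,c_j\in\Pi\text{ distinct}}F(c_1,\dots,c_j,\Pi\setminus\{c_1,\dots,c_j\})=\int\E F(c_1,\dots,c_j,\Pi)\,d\mu^j.
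\]

\section{Proof of Theorem \ref{thm-grand}}
\label{sec-grand}

Throughout this section the algorithm is GRAND($Z^p$), and
\[
w\doteq r^p,\qquad z\doteq r/w.
\]
In Subsection~\ref{sec-reversal} we show that $\cA$ and $\cD$ are close. In Subsection~\ref{sec-product} we deduce that, roughly speaking, servers with configuration $k$ have density $w\prod_{s\in k}(r/V_s)$. Now give type $s$ the price $\log(r/V_s)/\log z$, so that a configuration of total price $x$ has density $wz^x$. There are only about $r=wz$ servers. Hence almost no feasible configuration can cost much more than $1$, and almost no occupied server costs much less than $1$. This is approximate complementary slackness, and Subsection~\ref{sec-complete} turns it into the theorem.

\subsection{Time Reversal}
\label{sec-reversal}

\begin{lem}\label{lem-reversal}
Let $D\doteq\cA(\log\alpha)-\cD(\log q)$. Then $D\ge0$ and $\|\cD-\cR\|\le2\sqrt D$.
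\end{lem}

\begin{proof}
Let $\omega$ be the set of all customers present at some time in $[0,1]$, with their types and arrival times. Given $\omega$, there are finitely many possible histories $\gamma$ of the partition on $[0,1]$. Given $S(0)$, the state $\sigma(0)$ is independent of the later arrivals. So the true law $P$ of $(\omega,\gamma)$ satisfies
\[
P(\gamma|\omega)=h(\sigma(0))\prod_{\text{arrivals}}\alpha(k|\sigma,s).
\]
Define a second law $R$, with the same marginal for $\omega$, by building the history backward. Draw $\sigma(1)$ from $h$, given $S(1)$. Going back in time, delete each customer at its arrival time, and insert each customer at its departure time using $q$. Then
\[
R(\gamma|\omega)=h(\sigma(1))\prod_{\text{departures}}q(k|\sigma,s).
\]
Under $P$, the variables $\log h(\sigma(0))$ and $\log h(\sigma(1))$ have the same mean, which is finite by \eqref{eq-finite-entropy}. Therefore $\KL(P\|R)=rD$.

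The departure times in $(0,1]$, marked by type, form a Poisson process with intensity $r\,dt\,\lambda(ds)$, independent of $S(1)$. Under $R$, the state $\sigma(t)$ is determined by $\sigma(1)$ and by the departures and insertions in $(t,1]$. Thus, in reversed time, insertions occur with intensity $r\lambda(ds)\,q(k|\sigma(t),s)$. For bounded $\phi$, put
\[
F\doteq\sum_{\text{departures}}\phi(e)-r\int_0^1\!\!\int\sum_kq(k|\sigma(t),s)\big(e^{\phi(\sigma(t),s,k)}-1\big)\,\lambda(ds)\,dt .
\]
The exponential martingale of this point process gives $R(e^F)=1$. Under $P$, every $\sigma(t)$ has law $\pi$. So \eqref{eq-dv} yields $\cD(\phi)-\cR(e^\phi-1)\le D$.

Apply this to $\beta\phi$, where $|\phi|\le1$ and $0<\beta\le1$. Since $e^x-1\le x+x^2$ for $|x|\le1$, we obtain $(\cD-\cR)(\phi)\le D/\beta+\beta$. Optimizing over $\beta$ proves the lemma for $D\le1$. For $D>1$ it is trivial.
\end{proof}

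To bound $D$, we need to compare sums of $\log V_s$ over customers with integrals. The difficulty is that $V$ depends on those same customers, and the constraint has no regularity. The next lemma, proved in Appendix~\ref{app-sampling}, overcomes this by approximating $V$ from a small sample of servers.

\begin{lem}\label{lem-sampling}
Let $B$ be the set of customers whose arrival time and type lie in a given measurable subset of $\R\times\cS$. Suppose that their types form a Poisson process with intensity $m\nu$, where $0<m\le r$ and $\nu$ is a probability measure. For every $\theta\in[1/r,1]$,
\[
\left|\E\left[\sum_{c\in B}\log V_{s_c}(\sigma(0))-m\int\log V_s(\sigma(0))\,\nu(ds)\right]\right|
\le C\left[\frac{m}{\theta w}+\big(\sqrt{m\theta r}+\theta r\big)\log^2r\right].
\]
\end{lem}

\begin{prop}\label{prop-tv}
We have $r\|\cA-\cR\|=o(w)$ and $r\|\cA-\cD\|=o(w)$.
\end{prop}

\begin{proof}
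Poisson concentration and $w\ge\sqrt r$ give $\E|X_0/w-1|+\E|\log(X_0/w)|\le Cr^{-1/2}$. Comparing $\alpha$ with $q$, we get $\|\cA-\cR\|\le2\E|X_0/w-1|$. This proves the first claim.

Next, we have
\[
\log\alpha=-\log(T_s+X_0)+I\{k=\emptyset\}\log X_0,\qquad\log q=-\log V_s+I\{k=\emptyset\}\log w.
\]
Replacing $X_0$ by $w$ changes $\log\alpha$ by at most $2|\log(X_0/w)|$. By \eqref{eq-open-close}, it follows that
\begin{equation}\label{eq-D}
D\le\cD(\log V_s)-\cA(\log V_s)+Cr^{-1/2}.
\end{equation}

Take $\tau\in[1/r,1]$, and let $B$ be the set of customers that depart in $(0,\tau]$. Here $m=r\tau$ and $\nu=\lambda$. Let $\xi$ be the number of arrivals and departures in $(0,\tau]$, so that $\E\xi^2\le8m^2$. By \eqref{eq-adj},
\[
m\,\cD(\log V_s)\le\E\sum_{c\in B}\log V_{s_c}(\sigma(0))+\E\xi^2/w.
\]
Also $\cA(\log V_s)=\E\int\log V_s(\sigma(0))\lambda(ds)$. So \eqref{eq-D} and Lemma~\ref{lem-sampling} give
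\[
D\le C\left[z\tau+\frac1{\theta w}+\left(\sqrt{\theta/\tau}+\theta/\tau\right)\log^2r+r^{-1/2}\right].
\]
Let $\zeta\doteq(z^2/r)^{1/4}=r^{(1-2p)/4}$, and choose $\tau=\zeta/z$ and $\theta=\zeta^3/z$. Both lie in $[1/r,1]$, and $z\tau=1/(\theta w)=\sqrt{\theta/\tau}=\zeta$. Hence $D\le C\zeta\log^2r$, and
\[
z^2D\le Cr^{(9-10p)/4}\log^2r\to0 .
\]
By Lemma~\ref{lem-reversal}, $\|\cD-\cR\|=o(1/z)$. Together with the first claim, this proves the second.
\end{proof}

\subsection{An Approximate Product Form}
\label{sec-product}

Fix an integer $n\ge1$ and numbers $\Lambda,K\ge1$. A collection $k$ of customers is {\em regular} if it is feasible, $1\le|k|\le n$, and all its members have $\ell\le\Lambda$. Define
\[
v_s(\sigma)\doteq\min\left(\frac{V_s(\sigma)}r,3\right),\qquad
y_k(\sigma)\doteq\prod_{c\in k}v_{s_c}(\sigma),
\]
\[
Y(\sigma)\doteq\sum_{k\in\sigma\text{ regular}}y_k(\sigma),\qquad
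\chi(\sigma)\doteq\frac{Kw}{\max(Y(\sigma),Kw)} .
\]
The cutoff $\chi$ satisfies $\chi\le1$ and $\chi Y=\min(Y,Kw)$. Consider two adjacent states. By \eqref{eq-adj}, each $y_k$ with $|k|\le n$ changes by a factor $1+O(1/w)$. Thus $Y$ changes by at most $C(1+Y/w)$, and $\chi$ changes by a factor $1+O(1/w)$.

A {\em test function of order $j\le n$} is a measurable function $\psi(k,\sigma)$ of a collection $k$ of $j$ customers and a state $\sigma$. It may depend on $r$, and it has the following properties.
\begin{itemize}
\item[(i)] If $j\ge1$, it vanishes unless $k$ is regular.
\item[(ii)] It depends on its second argument only through the configurations of the servers, and not through the residual times.
\item[(iii)] $|\psi(k,\sigma)|\le C\chi(\sigma)$, and $|\psi(k,\sigma')-\psi(k,\sigma)|\le C\chi(\sigma)/w$ for adjacent $\sigma,\sigma'$.
\end{itemize}

\begin{lem}\label{lem-product}
For every test function $\psi$ of order $j$,
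\begin{equation}\label{eq-product}
\frac1w\,\E\sum_{k\in\sigma:\,|k|=j}y_k(\sigma)\psi(k,\sigma)=\frac1{j!}\,\E\int\psi(k,\sigma)\,\rho^j(dk)+o(1).
\end{equation}
For $j=0$, the sum on the left is interpreted as $w\psi(\emptyset,\sigma)$.
\end{lem}

\begin{proof}
We use induction on $j$. The case $j=0$ is an identity. Let $j\ge1$. Write $k^{(x)}$ for $k$ with all residual times reduced by $x$, and $t(k)$ for the smallest residual time in $k$. Put
\[
\Psi(k,\sigma)\doteq\int_0^{t(k)}\psi(k^{(x)},\sigma)\,dx,\qquad
\Phi(\sigma)\doteq\sum_{k\in\sigma:\,|k|=j}y_k(\sigma)\Psi(k,\sigma).
\]
Since $t(k)\le\Lambda$ for regular $k$, the function $\Psi$ is also a test function. In particular, $|\Phi|\le C\chi Y\le Cw$. Between arrivals and departures, by (ii), the function $\Phi(\sigma(t))$ is absolutely continuous. Its derivative is minus the sum on the left of \eqref{eq-product}.

Now consider the jumps. For a transition $e=(\sigma,s,k)$, define
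\[
\Gamma(e)\doteq\sum_{k'\in\sigma:\,k'\ne k,\ |k'|=j}y_{k'}(\sigma^e)\Psi(k',\sigma^e)-\Phi(\sigma).
\]
On passing from $\sigma$ to $\sigma^e$, the term of a regular server $k'\ne k$ changes by at most $C\chi y_{k'}/w$. The omitted term $k'=k$ is bounded. Hence $|\Gamma|\le C(1+\chi Y/w)\le C$.

As a customer approaches its departure, the term of its own server tends to zero. So a departure with transition $e$ changes $\Phi$ by exactly $-\Gamma(e)$. An arrival with transition $e$ changes $\Phi$ by $\Gamma(e)+\Gamma'(e)$, where
\[
\Gamma'(e)\doteq I\{|k|=j-1\}\,y_{k+c}(\sigma^e)\Psi(k+c,\sigma^e),\qquad c=(s,\ell(s)),
\]
and $|\Gamma'|\le C$. Stationarity of $\Phi$ and Proposition~\ref{prop-tv} now give
\[
\E\sum_{k\in\sigma:\,|k|=j}y_k\psi(k,\sigma)=r(\cA-\cD)(\Gamma)+r\cA(\Gamma')=r\cR(\Gamma')+o(w).
\]

In $\Gamma'$ we may replace $\sigma^e$ by $\sigma$, at a total cost $O(r/w)=o(w)$. Moreover, $rv_s/V_s=1$ when $Z\le2r$, and the event $Z>2r$ contributes $o(1)$. By the definition of $q$,
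\[
r\cR(\Gamma')=\E\sum_{k\in\sigma:\,|k|=j-1}y_k\,\psi^-(k,\sigma)+o(w),\qquad
\psi^-(k,\sigma)\doteq\int\Psi\big(k+(s,\ell(s)),\sigma\big)\,\lambda(ds).
\]
The function $\psi^-$ is a test function of order $j-1$, so the induction hypothesis applies to it.

Finally, consider the map $(k,s,x)\mapsto(k+(s,\ell(s)))^{(x)}$, for $0\le x<\min(t(k),\ell(s))$. It carries the measure $\rho^{j-1}(dk)\lambda(ds)\,dx$ to the restriction of $\rho^j$ to those tuples whose last member arrived most recently. By symmetry,
\[
\int\psi^-\,d\rho^{j-1}=\frac1j\int\psi\,d\rho^j .
\]
This completes the induction.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm-grand}}
\label{sec-complete}

Fix also $\veps\in(0,1)$. Define the {\em price} of a customer by
\[
\eta_c\doteq\frac{\log(r/V_{s_c}(\sigma))}{\log z}.
\]
Since $w\le V_s\le r+Z$, we have $-\log(1+Z/r)/\log z\le\eta_c\le1$. Lemma~\ref{lem-sampling}, with $B=S$, $m=r$ and $\theta=r^{-1/2}$, then gives
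\begin{equation}\label{eq-price}
\E\sum_{c\in S}\eta_c^+=\E\sum_{c\in S}\eta_c+o(r)=r\bar\eta+o(r),\qquad\text{where }\bar\eta\doteq\E\int\eta_c\,\rho(dc).
\end{equation}

Apply Lemma~\ref{lem-product} to $\psi=\chi\,I\{k\text{ regular}\}$ and sum over $j=1,\dots,n$. This gives
\[
\E\min(Y,Kw)\le(e-1+o(1))w.
\]
Therefore the event $G\doteq\{Y\le Kw,\ Z\le2r\}$ has $\pr(G^c)\le2/K$ for large $r$. On $G$ we have $\chi=1$, and $y_k=z^{-\eta(k)}$, where $\eta(k)\doteq\sum_{c\in k}\eta_c$.

{\em Most occupied servers cost at least $1-\veps$.}
On $G$, the number of regular servers with $\eta(k)\le1-\veps$ is at most $Yz^{1-\veps}\le Krz^{-\veps}=o(r)$. At most $Z/n$ servers hold more than $n$ customers. The mean number of customers with $\ell>\Lambda$ is $r\rho(\ell>\Lambda)$. Also $\E[QI\{G^c\}]\le4r/K+o(r)$. Using \eqref{eq-price}, we obtain
\begin{equation}\label{eq-primal}
(1-\veps)\,\E Q/r\le\bar\eta+1/n+\rho(\ell>\Lambda)+4/K+o(1).
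\end{equation}

{\em Most feasible configurations cost at most $1+\veps$.}
Let $y_0\doteq z^{-1-\veps}$, and apply Lemma~\ref{lem-product} to
\[
\psi(k,\sigma)=\chi(\sigma)\,I\{k\text{ regular}\}\,\frac{y_0}{y_0+y_k(\sigma)} .
\]
Here $y_k\psi\le y_0$, so the left side of \eqref{eq-product} is at most $y_0r/w=z^{-\veps}\to0$. On $G$, we have $\psi\ge1/2$ whenever $k$ is regular and $\eta(k)>1+\veps$. Hence, for each $1\le j\le n$,
\[
\E\big[I\{G\}\,\rho^j\{k\text{ regular}:\eta(k)>1+\veps\}\big]\to0 .
\]

Now draw $c_1,\dots,c_n$ from $\rho$, independently of each other and of $\sigma$. With probability at least $1-2/K-o(1)$, every regular subset of these $n$ customers costs at most $1+\veps$. In that case, pack them optimally and then delete those with $\ell>\Lambda$. Every remaining server is empty or regular, so
\[
\sum_{i=1}^n\eta_{c_i}\le(1+\veps)\,\OPT(c_1,\dots,c_n)+\#\{i:\ell(s_{c_i})>\Lambda\}.
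\]
In any case the sum is at most $n$. Taking expectations,
\begin{equation}\label{eq-dual}
\bar\eta\le(1+\veps)\,\E\,\OPT_n/n+\rho(\ell>\Lambda)+2/K+o(1).
\end{equation}

Combine \eqref{eq-primal} and \eqref{eq-dual}, and let $r\to\infty$. Then let $K,\Lambda\to\infty$, $\veps\to0$, and finally $n\to\infty$. We get $\limsup\E Q/r\le L^*$. With \eqref{eq-lower}, this proves Theorem~\ref{thm-grand}. \hfill$\Box$

\section{Proof of Theorem \ref{thm-rf}}
\label{sec-rf}

In this section the algorithm is Random Fit. Because service is exponential, we drop the service times from the description. A customer is identified with its size, $\lambda(ds)=f(s)\,ds$, and each customer leaves at rate $1$. The objects of Section~\ref{sec-prelim} now refer to this reduced state. We take $w=1$ and write
\[
V(t)\doteq1+\#\{k\in\sigma:g(k)\ge t\},\qquad t\ge0 .
\]
Thus $V_s=V(s)$, and $q=1/V(s)$ for every admissible $k$, including $k=\emptyset$. We set $g(\emptyset)=1$.

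Here is the plan. Without a reserve, $V$ may be of order $1$ and we do not know that $\cA$ and $\cD$ are close. However, their relative entropy stays bounded (Subsection~\ref{sec-rf-entropy}). We cut the range of sizes at the places where $V$ drops sharply. Between two cuts, a customer can be exchanged for a smaller one without making its configuration negligible. On the other hand, a customer almost never has enough room to be exchanged for one beyond the next cut. These two facts restrict the typical configurations (Subsection~\ref{sec-rf-negligible}). Under \eqref{eq-density}, the restrictions leave no space for waste (Subsection~\ref{sec-rf-complete}).

\subsection{A Relative Entropy Bound}
\label{sec-rf-entropy}

\begin{lem}\label{lem-rf}
$\KL(\cA\|\cD)+\KL(\cD\|\cR)\le\log4+o(1)$.
\end{lem}

\begin{proof}
Consider the measure on transitions under which $S$ is Poisson, $s$ is independent with law $\lambda$, and the pair $(\sigma,k)$ has counting measure. With respect to it, $\cA$ and $\cR$ have densities $h(\sigma)\alpha$ and $h(\sigma)q$. By the Mecke formula, $\cD$ has density $h(\sigma^e)$.

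For bounded $F$, stationarity gives
\[
\cA(F(\sigma^e))+\cD(F(\sigma))=\cA(F(\sigma))+\cD(F(\sigma^e)).
\]
By monotone convergence, this also holds for $F=-\log h\ge0$. The right side is then $\E[(1+Z/r)F(\sigma)]$, which is finite by \eqref{eq-finite-entropy}. So all the terms containing $h$ are finite, and they cancel in the sum of the two relative entropies:
\[
\KL(\cA\|\cD)+\KL(\cD\|\cR)=\cA(\log\alpha)-\cD(\log q).
\]

Under Random Fit, the chosen server has $\alpha=1/\max(V(s)-1,1)\le2/V(s)$. Also, a departure at most doubles $V$. So the right side is at most
\[
\log4+\frac1r\,\E\left[\sum_{s\in S}\log V(s)-r\int\log V(s)\,\lambda(ds)\right].
\]
The function $\log V$ is non-increasing, with values in $[0,\log(1+Z)]$. Hence the expression in brackets is at most
\[
\log(1+Z)\,\sup_x\big|\,|S\cap(0,x]|-r\lambda((0,x])\,\big|.
\]
By Doob's inequality, the supremum has second moment at most $4r$. So the last term above is $O(r^{-1/2}\log r)$.
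\end{proof}

We have $q\le\alpha$ when $k\ne\emptyset$. Therefore Lemma~\ref{lem-rf} and \eqref{eq-contig} give, for any sets $E_r$ of transitions,
\begin{align}
\cR(E_r)\to0&\quad\text{implies}\quad\cD(E_r)\to0;\label{eq-c1}\\
\cD(E_r)\to0&\quad\text{implies}\quad\cR(E_r)\to0,\quad\text{provided that }E_r\subseteq\{k\ne\emptyset\}.\label{eq-c2}
\end{align}

\subsection{Negligible Configurations}
\label{sec-rf-negligible}

Fix integers $N,M\ge2$ and let $\delta\doteq u/N$. Consider the ratios
\[
R_j\doteq V((j-1)\delta)/V(j\delta),\qquad j=1,\dots,N-1.
\]
Given any sequence $r\to\infty$, pass to a subsequence along which the vector $(R_j)$ converges in distribution in $[1,\infty]^{N-1}$. Choose $b\ge1$ so that, in the limit, the probability that some $R_j$ lies in $[b,\infty)$ is less than $\delta$. By a diagonal argument there are $b_r\to\infty$ with
\begin{equation}\label{eq-scales}
\limsup\pr\{b<R_j<b_r\text{ for some }j\}\le\delta .
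\end{equation}

Let $c_0$ be half the mean size. For $\cJ\subseteq\{1,\dots,N-1\}$ and $x\ge1$, let $\cE_\cJ(x)$ be the set of states with
\[
R_j\ge b_r/x\ \ (j\in\cJ),\qquad R_j\le xb\ \ (j\notin\cJ),\qquad c_0r/x\le V(0)\le2xr.
\]
Adding or removing one whole server maps $\cE_\cJ(x)$ into $\cE_\cJ(2x)$. Since $\sum_{s\in S}s\le Q\le Z$, it follows from \eqref{eq-scales} that
\begin{equation}\label{eq-cover}
\limsup\pr\Big\{\sigma\notin\bigcup_\cJ\cE_\cJ(1)\Big\}\le\delta .
\end{equation}

For the rest of this subsection, fix $\cJ=\{j_1<\dots<j_H\}$, where $H\ge0$. Put
\[
a_0\doteq0,\qquad a_i\doteq(j_i-1)\delta\ \ (1\le i\le H),\qquad a_{H+1}\doteq u-\delta .
\]
Note that $a_i+\delta\le u-\delta$ for $1\le i\le H$. For $0\le i\le H$, {\em group $i$} is the interval of sizes $(a_i,a_{i+1}]$. Sizes in group $0$, which may be empty, are called {\em light}. For $s$ in a group $i\ge1$, let $\bar s\doteq\min(s,a_i+2\delta)$, and call $s$ {\em reducible} if $\bar s<s$. States in $\cE_\cJ(4)$ have three properties:
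\begin{itemize}
\item[(a)] $r/C\le V(t)\le Cr$ for $0\le t\le a_1$;
\item[(b)] $V(a_i+\delta)\le4V(a_i)/b_r$ for $1\le i\le H$;
\item[(c)] $V$ varies by at most a factor $C$ on $[a_i+\delta,a_{i+1}]$, for $1\le i\le H$.
\end{itemize}

We now consider only nonempty feasible configurations with at most $M$ customers, all of size at most $u-\delta$. A Borel set $E$ of such configurations is {\em negligible} if
\[
\E\,\#\{k\in\sigma:k\in E,\ \sigma\setminus k\in\cE_\cJ(2)\}=o(r).
\]
Here $\sigma\setminus k$ is the state with server $k$ removed. The {\em room} of a customer $s$ in $k$ is $s+g(k)$.

\begin{lem}\label{lem-rules}
The following sets are negligible.
\begin{itemize}
\item[(1)] The configurations consisting of a single light customer.
\item[(2)] The configurations in which a customer of a group $i<H$ has room at least $a_{i+1}+\delta$.
\item[(3)] If $H\ge1$, the configurations with gap at least $a_1+\delta$.
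\end{itemize}
Moreover, if $E$ is negligible, then so are the following sets.
\begin{itemize}
\item[(4)] The configurations $k+s$ with $k\in E$ and $s$ light.
\item[(5)] For each $i\ge1$, the configurations $k+s$ such that $k\ne\emptyset$, $s$ is a reducible size of group $i$, and $k+s'\in E$ for almost all $s'\in(a_i+\delta,a_i+2\delta]$.
\item[(6)] The configurations $k$ such that $k+s'\in E$ for almost all $s'\in(0,\delta]$.
\end{itemize}
\end{lem}

\begin{proof}
For a condition on the pair $(k,s)$, write $[\,\cdot\,]$ for the set of transitions $(\sigma,s,k)$ that satisfy it and have $\sigma\setminus k\in\cE_\cJ(2)$. On such a set $\sigma\in\cE_\cJ(4)$, so (a)--(c) hold. We use two formulas. First, $r\cD[\,\cdot\,]$ is the mean number of customers $s$ such that the rest $k$ of their server satisfies the condition and the other servers form a state in $\cE_\cJ(2)$. In particular, $E$ is negligible if and only if $\cD[k+s\in E]\to0$. Second, $\cR$ gives each admissible pair $(k,s)$ the weight $f(s)\,ds/V(s)$.

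(1) By (a), $\cR[k=\emptyset,\ s\text{ light}]\le C/r$. Apply \eqref{eq-c1}.

(2) The number of choices of $k$ with $g(k)\ge t$, including $\emptyset$, is $V(t)$. So by (b),
\[
\cR[s\le a_{i+1},\ g(k)\ge a_{i+1}+\delta]\le4/b_r\to0 .
\]
Apply \eqref{eq-c1}.

(3) By (a) and (b), the number of such servers is at most $Cr/b_r$.

(4) By (a) and the negligibility of $E$, we have $\cR[k\in E,\ s\text{ light}]\to0$. Apply \eqref{eq-c1}.

(5) Let $E'$ be the set of $k\ne\emptyset$ with the stated property, and let $J\doteq(a_i+\delta,a_i+2\delta]$. Since $E$ is negligible, $\cD[k\in E',\ s\in J]\to0$. By \eqref{eq-c2}, $\cR[k\in E',\ s\in J]\to0$. By (c) and $f\ge f_{\min}$,
\[
\cR[k\in E',\ s\text{ reducible in group }i]\le C\,\cR[k\in E',\ s\in J]\to0 .
\]
Apply \eqref{eq-c1}.

(6) Let $E'$ be the set in question. As in (5), $\cR[k\in E',\ s\le\delta]\to0$. Each server in $E'$ contributes at least $f_{\min}\delta/V(0)\ge1/(Cr)$ to this quantity. So $E'$ is negligible.
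\end{proof}

Let $s_1,\dots,s_n$ be the non-light customers of a configuration, and let $i_1,\dots,i_n$ be their groups. We call the configuration {\em tight} if $n\ge1$ and
\begin{align}
1-\sum_{l=1}^n\bar s_l&<a_1+\delta,\label{eq-t1}\\
1-\sum_{l'\ne l}\bar s_{l'}&<a_{i_l+1}+\delta\quad\text{for every }l\text{ with }i_l<H.\label{eq-t2}
\end{align}
Otherwise we call it {\em loose}.

\begin{lem}\label{lem-loose}
The loose configurations form a negligible set.
\end{lem}

\begin{proof}
A loose configuration stays loose if a light customer is added or removed. It also stays loose if a customer is replaced by a smaller one of the same group.

First consider loose configurations with no reducible customer. Remove their light customers one at a time, stopping when none is left or when only one customer remains. The result belongs to one of the sets (1)--(3) of Lemma~\ref{lem-rules}. By repeated use of (4), these configurations are negligible.

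Next consider loose configurations with at least two customers. Replacing a reducible customer of group $i$ by any size in $(a_i+\delta,a_i+2\delta]$ gives a loose configuration with fewer reducible customers. By (5) and induction, these configurations are negligible too.

It remains to treat a loose configuration with a single customer. Its gap is at least $1-(u-\delta)\ge\delta$. If $a_1=0$, it belongs to the set (3). Otherwise all sizes in $(0,\delta]$ are light, and adding any of them gives a loose configuration with two customers. So (6) applies.
\end{proof}

\subsection{Completing the Proof of Theorem \ref{thm-rf}}
\label{sec-rf-complete}

Let $m\doteq\lfloor1/u\rfloor$ and $d_i\doteq a_{i+1}-a_i$. Define
\[
G_\cJ(s)\doteq\begin{cases}
-s,&s\text{ light},\\
d_i/(m+1)-(s-a_i),&s\text{ in group }i,\ 1\le i<H,\\
\big(a_1/m-(s-a_H)\big)^+,&s\text{ in group }H,\ H\ge1,\\
0,&s>u-\delta .
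\end{cases}
\]
We claim that $\lambda(G_\cJ)\le0$. By \eqref{eq-density}, a group $i$ with $1\le i<H$ contributes at most
\[
\frac{f_{\max}}2\left(\frac{d_i}{m+1}\right)^2-\frac{f_{\min}}2\left(\frac{md_i}{m+1}\right)^2\le0 .
\]
If $H\ge1$, group $H$ contributes at most $f_{\max}a_1^2/(2m^2)\le f_{\min}a_1^2/2$. The light sizes contribute at most $-f_{\min}a_1^2/2$. This proves the claim.

Next we show that every tight configuration $k$ satisfies
\begin{equation}\label{eq-gap}
g(k)\le\sum_{s\in k}\big(G_\cJ(s)+3\delta\big).
\end{equation}
Let $x\doteq1-\sum_{l}a_{i_l}-3n\delta$. By \eqref{eq-t1} and \eqref{eq-t2}, we have $x\le a_1$, and $x\le d_{i_l}$ whenever $i_l<H$. If some $i_l<H$, then \eqref{eq-t2} gives $1<nu$, so $n\ge m+1$. If all $i_l=H$, then \eqref{eq-t1} gives $1<(n+1)u$, so $n\ge m$. In both cases, averaging the $n$ bounds on $x$ yields
\[
x\le\sum_{l:\,i_l<H}\frac{d_{i_l}}{m+1}+\sum_{l:\,i_l=H}\frac{a_1}m .
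\]
Now \eqref{eq-gap} follows from the identity
\[
g(k)=x+3n\delta-\sum_l(s_l-a_{i_l})-\sum_{s\in k\text{ light}}s .
\]

Since $G_\cJ(s)\ge-s$, every other server satisfies \eqref{eq-gap} with $2$ added to the right side. These other servers are of three kinds. Those with more than $M$ customers number at most $r/M$ on average. Those with a customer larger than $u-\delta$ number at most $f_{\max}\delta r$ on average. The rest are loose, and by Lemma~\ref{lem-loose} their mean number on the event $\sigma\in\cE_\cJ(1)$ is $o(r)$.

Finally, $|G_\cJ|\le1$ and $\lambda(G_\cJ)\le0$ imply that $\E(\sum_{s\in S}G_\cJ(s))^+\le\sqrt r$. There are finitely many sets $\cJ$. Sum the bounds on $g(k)$ over all servers, and use \eqref{eq-cover} and $W\le Z$ outside the sets $\cE_\cJ(1)$. Along the subsequence we obtain
\[
\limsup\E W/r\le3\delta+2/M+2f_{\max}\delta+2\delta .
\]
The initial sequence was arbitrary, so the same bound holds as $r\to\infty$. Letting $N,M\to\infty$ proves Theorem~\ref{thm-rf}. \hfill$\Box$

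\section{Discussion}
\label{sec-discuss}

Theorem~\ref{thm-grand} shows that the optimality of random placement does not rest on finitely many types or on exponential service. Its proof uses no property of the constraint beyond monotonicity and measurability. Theorem~\ref{thm-rf} shows that, for the standard continuous size distributions, the reserve of empty servers can be dropped altogether.

Several questions are not settled here. The threshold $9/10$ comes from the estimates in Proposition~\ref{prop-tv}, and we do not claim that it is sharp. Stolyar and Zhong \cite{SZ21} expect every $p\in(0,1)$ to work for finitely many types. We do not prove this, and we do not know the smallest exponent that works for all instances of our model.

For Random Fit, Lemma~\ref{lem-rf} holds for every size density, and Lemma~\ref{lem-loose} needs only a bounded density that is bounded away from zero on $(0,u]$. The ratio $\lfloor1/u\rfloor^2$ enters only in the final volume count. We do not know whether Random Fit is asymptotically optimal for all one-dimensional size distributions. It would also be interesting to know whether $r/\log r$ is the true order of its waste for uniform sizes.

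\appendix
\begin{center}
{\Large\textbf{Appendix}}
\end{center}

\section{Proof of Lemma \ref{lem-sampling}}
\label{app-sampling}

We first replace $V$ by an estimate built from few servers. We then take a union bound over all possible estimates.

Select each server of $\sigma(0)$ independently with probability $\theta$, and write $\E'$ for the expectation over this selection. Let
\[
\hat V_s\doteq w+\theta^{-1}\,\#\{\text{selected servers that }s\text{ fits}\}.
\]
Then $\E'\hat V_s=V_s$, and the conditional variance of $\hat V_s$ is at most $V_s/\theta$. By Jensen's inequality and $\log x\le x-1$,
\[
0\le\log V_s-\E'\log\hat V_s\le\E'\,\frac{V_s-\hat V_s}{\hat V_s}=\E'\,\frac{(V_s-\hat V_s)^2}{V_s\hat V_s}\le\frac1{\theta w}.
\]
Let $\phi(s)\doteq\log\min(\hat V_s,r^3)$, which takes values in $[0,b]$ with $b\doteq3\log r$. The truncation has no effect when $Z\le2r$, and the event $Z>2r$ contributes $o(1)$. So the quantity to be bounded is at most $2m/(\theta w)+\E|\Delta|+o(1)$, where
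\[
\Delta\doteq\sum_{c\in B}\phi(s_c)-m\nu(\phi).
\]

A {\em list} $\cL$ is a sequence of $|\cL|\ge0$ distinct customers of $S(0)$, cut into consecutive nonempty blocks. Treating its blocks as the selected servers defines a function $\phi_\cL$ with values in $[0,b]$. Put
\[
\Delta_\cL\doteq\sum_{c\in B\setminus\cL}\phi_\cL(s_c)-m\nu(\phi_\cL).
\]
Let $0<\beta\le1/b$. For a deterministic function $\phi_0$ with values in $[0,b]$, the Poisson exponential formula gives
\[
\E\exp\Big(\pm\beta\Big[\sum_{c\in B}\phi_0(s_c)-m\nu(\phi_0)\Big]\Big)\le e^{m\beta^2b^2}.
\]
A sequence of length $j$ can be cut in at most $2^j$ ways, and $S(0)$ has total intensity $r$. Hence, by the Mecke formula, the variable $U\doteq\sum_\cL(4r)^{-|\cL|}e^{\beta|\Delta_\cL|}$ satisfies
\[
\E U\le\sum_{j\ge0}(4r)^{-j}(2r)^j\cdot2e^{m\beta^2b^2}=4e^{m\beta^2b^2}.
\]

Now let $\cL$ be a list of the servers actually selected. Then
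\[
\E|\cL|=\theta r,\qquad|\Delta-\Delta_\cL|\le b|\cL|,\qquad\beta|\Delta_\cL|\le|\cL|\log(4r)+\log U.
\]
By Jensen's inequality,
\[
\E|\Delta|\le b\theta r+\frac{\theta r\log(4r)+\log4}{\beta}+m\beta b^2 .
\]
Choose $\beta=b^{-1}\min(1,\sqrt{\theta r/m})$. Since $\theta r\ge1$, this gives $\E|\Delta|\le C(\sqrt{m\theta r}+\theta r)\log^2r$, as required. \hfill$\Box$

\section{Proof of Proposition \ref{prop-lower}}
\label{app-lower}

For a transition $(\sigma,s,k)$, let $g'\doteq g(k+s)$. Adding $s$ to $k$ increases the sum of squared server loads by $2s(1-g')-s^2$. This sum is stationary and integrable, and $s$ has the same law under $\cA$ and $\cD$. Since each customer leaves at rate $1$,
\[
\cA(sg')=\cD(sg')=\frac1r\,\E\sum_{k\in\sigma}(1-g(k))\,g(k)\le\frac{\E W}r .
\]

Order the occupied servers by decreasing gap. If an arrival fits the $i$-th server, then it fits at least $i$ servers, so it chooses the $i$-th with probability at most $1/i$. For a given server, occupied or empty, the sizes that leave a gap smaller than $\delta$ lie in an interval of length $\delta$. Therefore
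\[
\cA(g'<\delta)\le f_{\max}\delta\left(1+\E\sum_{i\le Q}\frac1i\right)\le f_{\max}\delta\,(2+\log(1+r)).
\]
Choose $\delta$ to make the right side equal to $1/4$. We also have $\cA(s<1/(4f_{\max}))\le1/4$. Thus $\cA(sg')\ge\delta/(8f_{\max})$, which is the stated bound. \hfill$\Box$

\end{document}
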